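# Holomorphy of Arthur's normalizing factors and divisibility of Langlands–Shahidi L-functions

Claude

*Autonomous unpublished manuscript*

## Introduction

This article concerns the scalar factor r(s) used to normalize the intertwining operator of an Eisenstein series built from square-integrable forms on a maximal Levi subgroup. For p-adic classical groups, Mœglin [M] reads this factor off the Arthur parameter and proves that the normalized local operator is holomorphic for s ≥ 0. Her motive is global: the poles of the Eisenstein series should be governed by r(s). She notes that a global proof meets an obstacle, since the operators at other places may vanish.

We argue in the opposite direction, for every split group and at all places. We first exclude poles of the Eisenstein series without using any local information. We then show that, for residual representations of Langlands type, the local operators never vanish. Hence r(s) is itself holomorphic, and the local operators can have poles only at its zeros (Theorem 3.2.1).

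This extends the Langlands–Shahidi method, because r(s) telescopes into a product of *quotients* of Langlands–Shahidi L-functions. A pole of one L-function then forces two others to divide one another (Corollary 3.3.2). For example, let π and τ be cuspidal on GL(5) and GL(3), and suppose that Λ(z, ∧²π × τ) has a pole at 1 and none at 2. Functoriality predicts that τ̃ is a summand of ∧²π. We prove, for every Hecke character χ, that each non-real zero of Λ(z, τ̃ ⊗ χ) in the critical strip is a zero of Λ(z, ∧²π ⊗ χ) of at least the same order. No lifting is assumed or constructed.

The result falls short of the full problem in three ways. It does not exclude real poles when the data are self-dual. It separates the factors of r(s) only where their critical strips do not overlap. It does not give Mœglin's local theorem for exceptional groups at the zeros of r(s). What I put forward is the general theorem and its corollary. I claim no priority for part (i) of the theorem at non-real points, nor for special cases in which the cusp forms are known functorial lifts.

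Several ideas come from elsewhere. Residual data are used to prove holomorphy of Rankin–Selberg L-functions in the appendix of [MW1]. For cuspidal data, our criterion is the observation of Langlands and Kim that non-self-dual data give no poles ([K], [KS, §2]). The local argument of 4.4 is of the kind used by Zhang [Z] and Kim. Singularities of residual Eisenstein series are studied in [F] and [Mü], and the degenerate unramified case, with the same telescoping, in [H]. The closest published divisibility results I know concern adjoint L-functions ([JZ], [HZ], [Y]).

**Contents.** 1. General notation. 2. Recollections on Eisenstein series. 3. Definition of the normalization and statement of the theorem. 4. Proof.

## 1. General notation

Let F be a number field and G a split semisimple group over F, with split maximal torus T and Weyl group W. Everything below also applies to a Levi subgroup of G, modulo its split centre. All Levi subgroups contain T.

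For a Levi subgroup L, put 𝔞_L^* = X^*(L) ⊗ ℝ, with a W-invariant scalar product. Let 𝒫(L) be the set of parabolic subgroups with Levi factor L, and let W(L) = N_W(W^L)/W^L denote the relative Weyl group N_G(L)/L. For Q ∈ 𝒫(L), write Q̄ for the opposite parabolic, U_Q for the unipotent radical, Δ_Q for the simple roots, and C_Q ⊂ 𝔞_L^* for the closed dominant cone.

A superscript M denotes an object relative to a Levi subgroup M ⊃ L. In particular λ = λ_M + λ^M is the orthogonal decomposition with λ_M ∈ 𝔞_M^*. For P ∈ 𝒫(M) and R ∈ 𝒫^M(L), put P(R) = R·U_P.

Cuspidal representations π of L(𝔸) are irreducible, unitary, and trivial on the usual subgroup A_L ≅ (ℝ_{>0})^{dim 𝔞_L^*} of the centre. Put

W_π = {w ∈ W(L) : wπ ≅ π}.

Induction is normalized, and induced representations are realized on a maximal compact subgroup K. The order of an operator at a point is the infimum of its orders on K-finite vectors.

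We fix L ⊂ M with M maximal in G, a parabolic P = MU, and the fundamental weight ω attached to P. The stabilizer of ω in W is W^M.

## 2. Recollections on Eisenstein series

### 2.1 Constant terms

An automorphic form φ has *support* (L, π, λ) if every cuspidal component of its constant terms is attached to a conjugate of this triple. Polynomial factors are allowed. Every automorphic form is a finite sum of forms with a single support [MW2, III.3.2].

For Q ∈ 𝒫(L), let φ_Q[π, λ] be the component of the constant term φ_Q that has type π and exponent λ. Put

X(φ) = {Q ∈ 𝒫(L) : φ_Q[π, λ] ≠ 0}.

If φ has support (L, π, λ), every cuspidal component of its constant terms is conjugate to some φ_Q[π, λ]. So φ ≠ 0 if and only if X(φ) ≠ ∅ [MW2, I.3.7]. Langlands' criterion [MW2, I.4.11] takes the following form: φ is square-integrable if and only if, for each Q ∈ X(φ), all coordinates of Re λ in the basis Δ_Q are strictly negative.

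### 2.2 Eisenstein series

Let σ be a representation of M(𝔸) on a space of square-integrable automorphic forms with support (L, π, ν), where ν ∈ (𝔞_L^M)^* is real. Put λ_s = ν + sω. For f in the space induced from σ, the Eisenstein series E(f, s) is meromorphic in s, and its leading Laurent coefficient at any point is an automorphic form.

Its constant terms are given by the geometric lemma (see [BL]). The series has support (L, π, λ_s). Its cuspidal components along Q ∈ 𝒫(L) belong to the families u(π, λ_s), with u ∈ W(L). Those with uω = ω come from the double coset PQ. Hence, for generic s, the function T_Q(s) := E(f, s)_Q[π, λ_s] is the meromorphic continuation of

$$
g\longmapsto\int_{(U_Q\cap \bar U)(\mathbb A)} (f_s)_{P(Q\cap M)}[\pi,\lambda_s](ug)\,du. \tag{1}
$$

Two facts follow.

**(a)** If T_Q ≠ 0, then ⟨ν, μ⟩ ≤ 0 for every μ ∈ C_Q. Indeed, Langlands' criterion for σ makes ν a negative combination of roots of Q ∩ M.

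**(b)** If Q ⊂ P, then T_Q is entire, because U_Q ∩ Ū is trivial.

### 2.3 Normalized operators

Suppose that π is globally generic. The non-zero weights γ of the connected centre of L̂ in 𝔤̂ are linear forms on 𝔞_L^*. Let Λ_γ(z) be the complete Langlands–Shahidi L-function of π attached to the weight space 𝔤̂_γ. It is meromorphic and satisfies the usual functional equation [S, Theorem 7.7].

For Q, Q′ ∈ 𝒫(L), the global intertwining operator factors as

$$
M_{Q'|Q}(\lambda)=r_{Q'|Q}(\lambda)\bigotimes_v N_{Q'|Q}(\pi_v,\lambda),\qquad
r_{Q'|Q}(\lambda)\doteq\prod_\gamma\frac{\Lambda_\gamma(\gamma(\lambda))}{\Lambda_\gamma(1+\gamma(\lambda))}.
$$

The product is over the γ that are positive for Q and negative for Q′. The sign ≐ means equality up to an entire factor without zeros. At almost every place, N_{Q′|Q} preserves the normalized spherical vector.

We use three local properties, taken from [S, §7] at finite places and from [A, §§2–3] at infinite places.

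**(N1)** N_{Q″|Q′} N_{Q′|Q} = N_{Q″|Q}, compatibly with induction in stages.

**(N2)** Write π_v as the Langlands quotient of I^L_{R′}(δ, κ), with δ tempered and generic. The normalizing factors of π_v are those of (δ, κ).

**(N3)** Let δ be tempered and generic. Then N_{Q′|Q}(δ, λ) is holomorphic wherever Re γ(λ) ≥ 0 for all γ positive for Q and negative for Q′. If Re λ ∈ C_Q, then N_{Q̄|Q}(δ, λ) ≠ 0.

To check (N3), factor the operator into rank one operators. Where Re γ(λ) = 0 these are unitary. Where Re γ(λ) > 0 the intertwining integral converges, and the normalizing factor is finite and non-zero; at finite places this is the tempered L-function theorem [HO]. For the last assertion, write the operator as a unitary operator followed by a non-zero multiple of the convergent operator of the Langlands classification.

## 3. Definition of the normalization and statement of the theorem

### 3.1 Normalization

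We say that σ is of *Langlands type* if π is globally generic and there is R ∈ 𝒫^M(L) with the following two properties.

- Each operator N^M_{R̄|R}(π_v, λ) is holomorphic at λ = ν. Call its image σ_v.
- The [π, ν]-component of the constant term along R̄ maps σ onto ⊗_v σ_v ⊂ I^M_{R̄}(π, ν).

Generic cuspidal representations are of this type, with L = M. So are the Speh representations [MW1] and the residues of 3.3 below. For such a σ, put

$$
r(s)=r_{\bar P(\bar R)|P(\bar R)}(\lambda_s)\doteq\prod_{\gamma(\omega)>0}\frac{\Lambda_\gamma(\gamma(\lambda_s))}{\Lambda_\gamma(1+\gamma(\lambda_s))}.
$$

Let N_v(s) be the restriction of N_{P̄(R̄)|P(R̄)}(π_v, λ_s) to I_P(σ_v, s). This is meromorphic in s, since no γ in the product is constant on the line λ_s.

If the constant term of f corresponds to ⊗f_v, formula (1) gives

$$
T_{\bar P(\bar R)}(s)=r(s)\bigotimes_v N_v(s)f_v. \tag{2}
$$

### 3.2 Statement of the theorem and outline of the proof

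**Theorem 3.2.1.** *Let σ be as in 2.2 and let Re s₀ > 0. Assume:*

(∗) *either s₀ is not real, or every element of W_π fixes ω.*

(i) *The series E(f, s) and all the T_Q(s) are holomorphic at s₀.*

(ii) *If σ is of Langlands type, r(s) is holomorphic at s₀.*

(iii) *In that case no N_v(s) vanishes at s₀, and the orders of the poles of the N_v(s) at s₀ add up to at most ord_{s₀} r. In particular, all N_v(s) are holomorphic and non-zero at s₀ if r(s₀) ≠ 0.*

Part (i) needs no genericity. A leading coefficient at a pole need not be square-integrable, so we extract a square-integrable form from one of its constant terms (4.2). The support of that form has a Hermitian symmetry (4.1). Under (∗), this symmetry forces the chosen constant term to be one of the entire terms of 2.2(b), which is a contradiction (4.3). Parts (ii) and (iii) then follow from (2) and a local non-vanishing lemma (4.4).

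### 3.3 Properties of the normalizing factor

Suppose now that L is maximal in M and that π is globally generic. Fix R ∈ 𝒫^M(L).

**Proposition 3.3.1.** *Suppose that r^M_{R̄|R} has a pole at a real point ν that is positive for R. Then the residues at ν of the Eisenstein series on M attached to π form a representation σ of Langlands type. Moreover, some w ∈ W^M(L) satisfies wπ ≅ π and wν = −ν.*

This is proved in 4.6. Assume in addition that γ(ν) ∈ ½ℤ for all γ. For j ≥ 1 and m ∈ ½ℤ, put Λ_{j,m} = Λ_γ if there is a weight γ with γ(ω) = j and γ(ν) = m. Otherwise put Λ_{j,m} = 1. The element w shows that Λ_{j,m} = Λ_{j,−m}.

For m ≥ 0, set

D_{j,m} = Λ_{j,m} / Λ_{j,m+1}.

Then Λ_{j,m} is the product of the D_{j,m′} with m′ ∈ |m| + ℤ_{≥0}. So a given D_{j,m′} enters r(s) through the indices m = −m′, …, m′, and its contribution telescopes:

$$
r(s)\doteq\prod_{j\ge1}\prod_{m\ge0}\frac{D_{j,m}(js-m)}{D_{j,m}(js+m+1)}. \tag{3}
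$$

If σ has an Arthur parameter, D_{j,m} is the L-function of the multiplicity space, in degree j, of the (2m+1)-dimensional representation of Arthur's SL(2). Thus (3) has the same shape as the factor in [M]. We do not assume that such a parameter exists.

**Corollary 3.3.2.** *Assume that the Λ_{j,m} have no zeros or poles in Re z > 1. Let m ≥ 0 and 0 < Re z₀ < 1, and suppose that s₀ = z₀ + m satisfies (∗). Suppose also that*

Re(js₀ − m′) ∉ [0, 1] *for every* (j, m′) ≠ (1, m) *with* D_{j,m′} ≠ 1.

*Then* ord_{z₀} Λ_{1,m} ≥ ord_{z₀} Λ_{1,m+1}.

The functional equation and complex conjugation show that the Λ_{j,m} have no zeros or poles in Re z < 0 either. So every factor of (3) other than D_{1,m}(s − m) is finite and non-zero at s₀. The corollary follows from Theorem 3.2.1(ii).

## 4. Proof

### 4.1 A known lemma

**Lemma 4.1.1.** *Let H ⊃ L be a Levi subgroup. Let φ ≠ 0 be a square-integrable automorphic form on H(F)\H(𝔸)¹ with support (L, π, λ), where λ ∈ (𝔞_L^H)^*_ℂ. Then some w ∈ W^H(L) satisfies wπ ≅ π and wλ = −λ̄.*

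This belongs to the theory of [MW2, III.2–III.3], and we recall the argument. The form φ lies in the closed span of the pseudo-Eisenstein series θ_Φ attached to (L, π).

Let p be a polynomial invariant under W_π ∩ W^H(L), and put h(x) = p(x)e^{⟨x,x⟩}. This function is bounded on vertical strips. By [MW2, III.2.1], the rule θ_Φ ↦ θ_{hΦ} defines a bounded operator Δ(h). Its adjoint is Δ(h^*), where h^*(x) is the complex conjugate of h(−x̄). These operators commute, so they are normal.

The scalar product ⟨θ_Φ, φ⟩ depends only on finite jets of Φ along the orbit of −λ̄. Hence a power of Δ(h^*) − h^*(λ) kills φ. By normality, Δ(h^*)φ = h^*(λ)φ. Applying this to h^* in place of h gives Δ(h)φ = h(λ)φ.

The eigenvalues of an operator and of its adjoint on a common eigenvector are complex conjugates. Therefore h(−λ̄) = h(λ) for every p. Taking p = 1 removes the exponential factor, and invariant polynomials separate orbits. ∎

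### 4.2 Reduction to a square-integrable form

Let φ ≠ 0 be any automorphic form on G with support (L, π, λ), and put x = Re λ. For Q ∈ 𝒫(L), let μ(Q) be the point of C_Q nearest to x. The projection onto a convex cone gives

$$
x=\mu(Q)-\sum_{\alpha\in\Delta_Q}c_\alpha\alpha,\qquad c_\alpha\ge0,\qquad c_\alpha\langle\mu(Q),\alpha\rangle=0. \tag{4}
$$

Put I(Q) = {α : c_α > 0}. Choose Q ∈ X(φ) with |μ(Q)| maximal and, subject to this, with I(Q) of minimal cardinality. Write μ = μ(Q).

**Lemma 4.2.1.** *Some w ∈ W_π satisfies w(Im λ) = Im λ and w(x − μ) = −(x − μ).*

Let Q₁ ⊃ Q be the parabolic subgroup whose Levi factor H has simple roots I(Q). By (4), we have x_H = μ and x^H = x − μ.

Take the part of the constant term φ_{Q₁} whose support on H is (L, π, λ). It is non-zero because Q ∈ X(φ). After a right translation, it restricts to a non-zero automorphic form φ₁ on H(𝔸)¹ with support (L, π, λ^H). We show that φ₁ is square-integrable.

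Every element of X(φ₁) has the form Q′ ∩ H, with Q′ ⊂ Q₁ and Q′ ∈ X(φ). The vector μ lies in 𝔞_H^* and is dominant for Q₁, so it belongs to C_{Q′}. Since μ(Q′) is the point of C_{Q′} nearest to x,

$$
|x|^2-|\mu(Q')|^2=|x-\mu(Q')|^2\le|x-\mu|^2=|x|^2-|\mu|^2 .
$$

Maximality of |μ| forces equality, and uniqueness of the nearest point gives μ(Q′) = μ.

So x − μ is a non-positive combination of Δ_{Q′}. It lies in (𝔞_L^H)^*, so only simple roots of H occur. All of them occur, by the minimality of I(Q). Langlands' criterion now shows that φ₁ is square-integrable.

Lemma 4.1.1 gives w ∈ W_π ∩ W^H(L) that fixes Im λ^H and sends x^H to −x^H. This element also fixes 𝔞_H^* pointwise, which proves the lemma. ∎

### 4.3 Consequence for the holomorphy of Eisenstein series

We prove Theorem 3.2.1(i). Put λ = λ_{s₀} and t = Re s₀. Since Im λ = (Im s₀)ω, condition (∗) implies:

$$
\text{every } w\in W_\pi \text{ that fixes } \operatorname{Im}\lambda \text{ also fixes } \omega. \tag{5}
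$$

In particular, a family u(π, λ_s) that passes through (π, λ) at s = s₀ has uω = ω and uν = ν. It is therefore the family (π, λ_s) itself. So no other term of the constant term can cancel a pole of T_Q at s₀. The pole order of each T_Q is thus at most that of E(f, s), and it suffices to treat E(f, s).

Suppose that E(f, s) has a pole of order n ≥ 1 at s₀, with leading coefficient φ. Then φ ≠ 0, it has support (L, π, λ), and

$$
\varphi_Q[\pi,\lambda]=\lim_{s\to s_0}(s-s_0)^nT_Q(s).
$$

Hence T_Q has a pole at s₀ for every Q ∈ X(φ).

Choose Q, μ and w as in 4.2, with x = ν + tω. By (5), w fixes ω. It also reverses x − μ, so ⟨x − μ, ω⟩ = 0. Since ν is orthogonal to ω, this gives

⟨μ, ω⟩ = t|ω|².

By (4) and 2.2(a),

$$
|\mu|^2=\langle x,\mu\rangle=\langle\nu,\mu\rangle+t\langle\omega,\mu\rangle\le t^2|\omega|^2 .
$$

It follows that

$$
|\mu-t\omega|^2=|\mu|^2-t^2|\omega|^2\le0,
$$

so μ = tω. As t > 0, the weight ω lies in C_Q, which means that Q ⊂ P. Then T_Q is entire by 2.2(b), a contradiction. ∎

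### 4.4 Non-vanishing of the local operators

**Lemma 4.4.1.** *Suppose that N^M_{R̄|R}(π_v, λ) is holomorphic at ν, with image σ_v. Then N_v(s) has order at most 0 at every s₀ ∈ ℂ.*

Write π_v as the image of N^L_{R̄′|R′}(δ, κ). Here δ is a tempered generic representation of a Levi subgroup L′ ⊂ L, and κ is real and strictly dominant for R′. Put Q = P(R) and Q′ = Q(R′).

By (N1) and (N2), we have on κ + 𝔞_{L,ℂ}^* the factorization

$$
N_{\bar Q'|Q'}(\delta,\kappa+\lambda)=N_{\bar P(\bar R)|P(\bar R)}(\pi_v,\lambda)\circ N_{P(\bar R)|P(R)}(\pi_v,\lambda)\circ N_{Q(\bar R')|Q(R')}(\delta,\kappa+\lambda).
$$

The two operators on the right are induced from M and from L. They are holomorphic near the line λ = λ_s and constant along it. Along this line, the left side is therefore N_v(s)∘B, where B is a fixed operator with image I_P(σ_v).

Choose Q₊ ∈ 𝒫(L′) for which κ + Re λ_{s₀} is dominant. By (N1),

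$$
N_{\bar Q_+|\bar Q'}\circ N_{\bar Q'|Q'}\circ N_{Q'|Q_+}=N_{\bar Q_+|Q_+}.
$$

The two outer operators on the left involve only weights that are positive for Q₊. By (N3), they are holomorphic at κ + λ_{s₀}. Again by (N3), the right side is holomorphic and non-zero there.

If N_v(s) had positive order at s₀, the left side would tend to 0 along the line on every K-finite vector. This is impossible. ∎

### 4.5 End of the proof of the theorem

Take a finite set S of places that contains the infinite places and all ramified places. For v ∈ S, choose f_v ∈ I_P(σ_v) with ord_{s₀} N_v(s)f_v ≤ 0, as Lemma 4.4.1 allows. For v ∉ S, take the spherical vector. By (2) and part (i),

$$
\operatorname{ord}_{s_0}r+\sum_{v\in S}\operatorname{ord}_{s_0}N_v(s)f_v\ \ge\ 0 .
$$

Every term of the sum is at most 0, which gives (ii). The inequality holds for every such choice of S and of the f_v, which gives (iii). ∎

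### 4.6 The case of a residue in rank one

We prove Proposition 3.3.1. For cuspidal data and a maximal parabolic, the intertwining operator has at most simple poles on the positive real axis, and the residues of the Eisenstein series are square-integrable [MW2, IV.3.11].

Apply Lemma 4.4.1 to the pair (M, L) in place of (G, M), with the cuspidal representation π in place of σ. It shows that each N^M_{R̄|R}(π_v, λ) has order at most 0 at ν. The global operator has at most a simple pole there, while r^M_{R̄|R} has a pole. So the pole of r^M_{R̄|R} is simple and every local operator is holomorphic at ν.

The constant term along R̄ of the residue is then a non-zero multiple of ⊗_v N^M_{R̄|R}(π_v, ν). Thus σ is of Langlands type. Lemma 4.1.1 provides the element w. ∎

### 4.7 Consequence for L-functions: two cases in E₈

In this subsection all Hecke characters and central characters are trivial on ℝ_{>0}. We write ω_π for the central character of π. The phrase "A divides B at z₀" means ord_{z₀} B ≥ ord_{z₀} A.

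**Proposition 4.7.1.** *Let χ be a Hecke character and let 0 < Re z₀ < 1.*

(a) *Let π be cuspidal on GL(7) and let ξ be a Hecke character. Suppose that Λ(z, ∧³π ⊗ ξ) has a pole at 1 and none at 2. Put η = ω_π ξ³χ². If z₀ is not real or η² ≠ 1, then Λ(z, π̃ ⊗ χ) divides Λ(z, ∧²π ⊗ ξχ) at z₀.*

(b) *Let π and τ be cuspidal on GL(5) and GL(3). Suppose that Λ(z, ∧²π × τ) has a pole at 1 and none at 2. Put η = ω_π² ω_τ χ². If z₀ is not real or η² ≠ 1, then Λ(z, τ̃ ⊗ χ) divides Λ(z, ∧²π ⊗ χ) at z₀, and the latter divides Λ(z, π̃ × τ ⊗ ω_πχ) at z₀.*

Take G = E₈, with Bourbaki's numbering. Let M be obtained by deleting α₈, so that ω is the highest root θ. Obtain L by also deleting α₂ in case (a), or α₅ in case (b). Call this deleted root β. Label a weight γ by the pair (b, j) of its coefficients on β and α₈.

**The weight spaces.** The group Ĝ is adjoint, so we may prescribe the central twists on the two simple weight spaces. This gives a homomorphism to L̂ from GL(V) × GL(1)², with dim V = 7, in case (a). In case (b) it gives one from GL(V) × GL(V′) × GL(1), with dim V = 5 and dim V′ = 3. The weight spaces are as follows.

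| (b, j) | case (a) | case (b) |
|---|---|---|
| (1, 0) | ∧³V ⊗ ξ | ∧²V ⊗ V′ |
| (2, 0) | ∧⁶V ⊗ ξ² | ∧⁴V ⊗ ∧²V′ |
| (3, 0) | none | V ⊗ det V ⊗ det V′ |
| (0, 1) | V^* ⊗ χ | V′^* ⊗ χ |
| (1, 1) | ∧²V ⊗ ξχ | ∧²V ⊗ χ |
| (2, 1) | dimension 21 | ∧⁴V ⊗ V′ ⊗ χ |
| remaining (b, 1) | dimension 7 | dimensions 15, 10, 3 |
| θ | (3, 2), character η | (5, 2), character η |

Each space is irreducible and is obtained from the simple ones by brackets, so it is identified by its dimension. The spaces with j = 1 add up to dimension 56 in both cases.

Pull the given cusp forms back to L along the dual homomorphism, and choose a globally generic constituent, written π_L. Its functions Λ_γ are the L-functions read off the table.

**The residue.** Define ν by β(ν) = 1 and θ(ν) = 0. For j = 1, this gives m = b − 3/2 in case (a) and m = b − 5/2 in case (b). The weights (2, 0) and (3, 0) give standard or Rankin–Selberg L-functions, which are finite and non-zero at integers ≥ 2. So the hypothesis gives a pole of r^M_{R̄|R} at ν, and Proposition 3.3.1 applies.

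**The region Re z > 1.** By the symmetry m ↦ −m, each Λ_{j,m} is a Hecke, standard or Rankin–Selberg L-function, or a twisted exterior square of GL(5) or GL(7). The first three kinds have no zeros or poles in Re z > 1.

The exterior square is the only L-function attached to the Levi subgroup of type A_{n−1} in a group of type D_n. For odd n its relative Weyl group is trivial. Theorem 3.2.1, applied to cuspidal data, then makes Λ(z)/Λ(z + 1) holomorphic in Re z > 0. Descending from a right half-plane, Λ(z) is holomorphic there too.

The corresponding Eisenstein series is also holomorphic in Re z > 0. Its Whittaker coefficient is L^S(1 + z)^{−1} times local integrals that can be chosen non-zero. Local L-factors never vanish, so Λ has no zeros in Re z > 1. This is the argument of [KS, §2].

**Separation of the strips.** Let m ≥ 1/2 be one of the half-integers that occur, and put s₀ = z₀ + m. For j = 1 and m′ ≠ m, the number s₀ − m′ differs from z₀ by a non-zero integer. For j = 2, only m′ = 0 occurs, and Re 2s₀ > 1. So the separation hypothesis of Corollary 3.3.2 holds.

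**Condition (∗).** The table shows that ±θ are the only roots orthogonal to all roots of L. Hence every element of W(L) sends ω to ±ω. The central character of π_L on θ^∨(𝔸^×) is η, so an element of W_{π_L} that reverses ω forces η² = 1. Thus (∗) holds under the stated assumptions.

Corollary 3.3.2 now gives (a) with m = 1/2, and the two assertions of (b) with m = 3/2 and m = 1/2. ∎
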